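# One damper suffices: arithmetic conditions on the parameter-independent stability of nonlinear swing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the swing equations, also known as the second-order Kuramoto model, on a connected graph in which only some nodes are damped. For linear couplings, Koerts, Bürger, van der Schaft and De Persis showed that parameter-independent stability is a graph-coloring property, which can require almost all nodes to be damped. We prove that with sinusoidal couplings a single damper, at any node of any connected graph, gives the same global convergence theorem as damping at every node. The masses only have to avoid finitely many rational hyperplanes. The edge weights only have to avoid an algebraic hypersurface, and are unrestricted if the graph has no even cycle. Then, for all damping constants and all external inputs, every solution with bounded phase differences synchronizes. Without inputs, every solution does. Neither hypothesis can be dropped. Inside an energy well, one damper suffices for all masses and all weights, for almost every input. We also obtain detection of synchrony from one sensor and global controllability from one actuator. The main tool is a momentum balance on the tropical limit of an invariant algebraic variety.

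## 1. Introduction

Frequency synchronization in a lossless power network is commonly modeled by the swing equations

$$m_j\ddot\theta_j+r_j\dot\theta_j=v_j-\sum_{l\sim j}k_{jl}\sin(\theta_j-\theta_l),\qquad j\in V,\tag{1}$$

on a graph $\mathcal G=(V,E)$. If every damping constant $r_j$ is positive, the energy decreases along every non-synchronous motion. It follows that solutions with bounded phase differences synchronize [1, 6, 13]. The energy methods of transient stability analysis rest on the same fact [2, 21]. If some $r_j$ vanish, the undamped nodes may keep moving while their forces on the damped nodes cancel. We call such a motion hidden, and ask when it can be excluded.

Koerts, Bürger, van der Schaft and De Persis [16] answered this question for linear springs. Hidden motions are absent for all parameter values if and only if the graph has no richly balanced coloring. On a tree, this means that the damped nodes form a zero forcing set, so a star with $n$ nodes needs $n-2$ dampers. For (1), Gholami and Sun [12] characterized hyperbolicity of an equilibrium under partial damping by a linear observability test, which is a local result.

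Global results on nonlinear networks with few dissipative nodes have used zero forcing as a hypothesis: it is Condition C1 in [8], and it also appears in [9]. Other graphs were reached for the controllability of networks of inequivalent polynomial springs [7], and for the observability of networks that are generic in a function space [14]. Neither result covers the finite-dimensional family (1). We know of no nonlocal convergence theorem for (1) with a bounded number of dampers on arbitrary graphs.

Our main result, Theorem 5.1, is such a theorem with one damper. It replaces the topological condition by an arithmetic one. If the edge weights are nondegenerate in the sense of Newton polytopes, then a hidden motion forces an integer relation $\sum\nu_jm_j=0$ among the undamped masses, with coefficients bounded in terms of the graph. The criterion does not involve the inputs, the damping constants or the amplitude of the motion. It applies even when the linearized network has undamped modes.

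Two further results follow. Theorem 5.3 and Corollary 5.5 treat energy wells with arbitrary weights, and include networks of identical machines and identical lines. Corollary 5.7 shows that almost every network without damping or inputs is globally controllable from one node.

To prove the main result, we complexify a hidden motion and study its Zariski closure for large imaginary phases. There the couplings act as the walls of a polytope. Conservation of momentum at the walls, combined with the divergence theorem, produces the integer relation. The picture of exponential potentials as walls is familiar from generalized Toda lattices [4]. Initial degenerations and balancing conditions come from tropical geometry [18]. The nondegeneracy condition is Kouchnirenko's [17], and was studied for the equilibria of (1) by Chen, Korchevskaia and Lindberg [5].

Section 2 states the hypotheses and the problem. Section 3 introduces the algebraic model and its limit systems. Section 4 excludes hidden motions. Section 5 derives the stability and controllability results and gives examples.

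**Notation.** We write $a\cdot b=\sum a_jb_j$, and $\Lambda^\perp$ for the annihilator of $\Lambda$ under this pairing. With $M=\operatorname{diag}(m_j)$, we put $\langle a,b\rangle_M=a\cdot Mb$. Both pairings are extended bilinearly to complex vectors. The all-ones vector is $\mathbf 1$, and $z^a=\prod z_j^{a_j}$. The coordinate ring and function field of an irreducible affine variety $Y$ are $\mathbb C[Y]$ and $\mathbb C(Y)$. A discrete valuation $P$ is always trivial on $\mathbb C$ and has value group $\mathbb Z$. Its order function is $\operatorname{ord}_P$ and its residue field is $\kappa_P$.

## 2. Preliminaries

**Assumption 2.1.** The graph $\mathcal G$ is simple and connected, with $n\ge2$ nodes. The parameters satisfy $m_j>0$, $r_j\ge0$, $v_j\in\mathbb R$, and $k_{jl}=k_{lj}>0$ on every edge.

The damped nodes form the set $V_d=\{j:r_j>0\}$, and $V_u=V\setminus V_d$. A solution of the form $\theta^*+\omega t\mathbf 1$ is *synchronous*. A solution *synchronizes* if its frequencies and phase differences converge to those of a synchronous solution as $t\to\infty$.

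### 2.1. Resonances and degenerate weights

**Definition 2.2.** A *resonance* of $a\in\mathbb R^n$ on $U\subseteq V$ is a nonzero $\nu\in\mathbb Z^n$, supported on $U$, with $a\cdot\nu=0$. Its *height* is $\max|\nu_j|$.

Each edge gives two arcs, $(j,l)$ and $(l,j)$. For a set $F$ of arcs, put

$$\Phi_F(z)=\frac12\sum_{(j,l)\in F}k_{jl}\frac{z_j}{z_l},\qquad f^F_j=z_j\frac{\partial\Phi_F}{\partial z_j}.$$

We omit $F$ when it consists of all arcs. Thus $\Phi=\sum_Ek_{jl}\cos(\theta_j-\theta_l)$ when $z_j=e^{i\theta_j}$.

**Definition 2.3.** A set $F$ is *extremal* if, for some nonconstant $w\in\mathbb R^n$, it is the set of arcs on which $w_j-w_l$ is largest. The weights $k$ are *nondegenerate* if no $\Phi_F$ with $F$ extremal has a critical point in $(\mathbb C^*)^n$.

The next lemma is essentially contained in [5].

**Lemma 2.4.** *The degenerate weights lie in a proper algebraic subset of $\mathbb R^E$. If $\mathcal G$ has no even cycle, all positive weights are nondegenerate.*

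*Proof.* Let $F$ be extremal for $w$, with largest difference $h>0$. At a critical point, the numbers $x_{jl}=k_{jl}z_j/z_l$ form a nowhere-zero circulation on $F$. Hence the edges underlying $F$ contain a cycle. This cycle is even, because $w$ changes by $\pm h$ along each of its edges.

Let $b$ be the rank of the incidence matrix of $F$. The circulations have dimension $|F|-b$, and the ratios $(z_j/z_l)_F$ fill a torus of dimension $b$. The weights $k_{jl}=x_{jl}z_l/z_j$ are unchanged by $x\mapsto e^{th}x$, $z_j\mapsto e^{tw_j}z_j$. So the degenerate values of $(k_{jl})_F$ lie in a variety of dimension at most $|F|-1$. There are finitely many $F$. ∎

### 2.2. Algebraic tools

We use four standard facts.

**(A1)** If a derivation of a finitely generated $\mathbb C$-algebra preserves an ideal, it preserves the minimal primes of that ideal [19]. In a field of characteristic zero, an element algebraic over the kernel of a derivation lies in that kernel.

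**(A2)** Let $R$ be a finitely generated, nonnegatively graded domain of dimension $p$ with $R_0=\mathbb C$. Then
$$\deg R:=\lim_{t\uparrow1}(1-t)^p\sum_a(\dim R_a)t^a$$
is finite and positive. For a finite graded extension of such domains, $\deg R'=[\operatorname{Frac}R':\operatorname{Frac}R]\deg R$. Indeed, $R'$ has a graded free $R$-submodule of that rank with a quotient of smaller dimension.

**(A3)** Let $X$ be a pure-dimensional affine scheme of finite type over $\mathbb C$, and let $\zeta$ be a nonzerodivisor on it. The cycle of $\{\zeta=0\}$ is
$$\sum_Y\operatorname{mult}(Y)\sum_P\operatorname{ord}_P(\zeta)\,[\kappa_P:\mathbb C(Y_P)]\;Y_P .$$
Here $Y$ runs over the irreducible components of $X$, $P$ runs over the prime divisors of the normalization of $Y$, and $Y_P$ is the image of $P$ [11, Lemma 1.7.2 and Example 1.2.3].

**(A4)** If $K$ is a function field in one variable over $K_0$, then $\sum_P[\kappa_P:K_0]\operatorname{ord}_Pf=0$ for all $f\in K^*$. The sum runs over the places of $K/K_0$, that is, the discrete valuations trivial on $K_0$.

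### 2.3. Problem formulation

For large inputs, (1) has no synchronous solution, even with damping at every node. So the natural goal is to recover the convergence theorem of the fully damped network.

**Problem.** Under which conditions does every solution of (1) with bounded phase differences synchronize, for all inputs $v$ and all positive damping constants on $V_d$?

## 3. System characteristics

### 3.1. Shifted model

Replacing $\theta$ by $\theta-\omega t\mathbf 1$ replaces $v$ by $v-\omega r$, which does not change $v$ on $V_u$. If $V_d\ne\emptyset$, we take $\omega=\sum v_j/\sum r_j$ and obtain the *shifted model*, in which $\mathbf 1\cdot v=0$. Its state space is $\mathcal X=(\mathbb R^n/\mathbb R\mathbf 1)\times\mathbb R^n$, and its energy is

$$H=H_0-v\cdot\theta,\qquad H_0=\tfrac12\langle\dot\theta,\dot\theta\rangle_M-\Phi,\qquad \dot H=-\sum_jr_j\dot\theta_j^2 .$$

A trajectory of the shifted model is *hidden* if $\dot\theta_j\equiv0$ for all $j\in V_d$.

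**Lemma 3.1.** *A forward trajectory with bounded phase differences is precompact in $\mathcal X$, and its limit set is a connected union of hidden trajectories. If $v=0$, the same holds for every trajectory when phases are taken modulo $2\pi$.*

*Proof.* In both cases the potential energy is bounded along the trajectory, so $\dot H\le0$ bounds the frequencies. If $v=0$, the energy is $2\pi$-periodic. Now apply LaSalle's invariance principle. ∎

### 3.2. Algebraic model

In the coordinates $z_j=e^{i\theta_j}$ and $u_j=i\dot\theta_j$, equation (1) becomes the derivation $D$ of $A=\mathbb C[z^{\pm1},u]$ given by

$$Dz_j=u_jz_j,\qquad m_jDu_j=iv_j-r_ju_j-f_j(z).$$

Solutions are analytic in time. Hence the elements of $A$ that vanish along a given solution form a $D$-invariant prime ideal. Its zero set is the Zariski closure of the solution, and is preserved by the local complex flow.

The following data are fixed until the end of the proof of Proposition 4.5.

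**Assumption 3.2.** The weights are nondegenerate and $S\subseteq V$ is nonempty. The ideal $I\subset A$ is prime and $D$-invariant, and contains $z_s-c_s$ for each $s\in S$, with $c_s\in\mathbb C^*$. Its dimension $d=\dim A/I$ is at least one.

### 3.3. Limit systems

Since $\mathcal G$ is connected, the set

$$Q=\{w\in\mathbb R^n:\ w_s=0\text{ for }s\in S,\quad w_j-w_l\le2\text{ for all arcs }(j,l)\}$$

is a compact polytope. For $w\in Q$, let $F(w)$ be the set of arcs with $w_j-w_l=2$. This set is empty or extremal.

Let $\operatorname{in}_wf$ be the sum of the terms $z^au^b$ of $f$ for which the weight $a\cdot w+|b|$ is largest. Let $\operatorname{in}'_\nu f$ be the sum of those for which $a\cdot\nu$ is largest. Applied to an ideal, each operation gives the ideal generated by the initial forms of its elements.

By the theory of the Gröbner fan, $Q$ is the support of a finite rational polyhedral complex with the following properties. The objects $\operatorname{in}_wI$ and $F(w)$ are constant on the relative interior of each cell $\sigma$, and we denote them there by $I_\sigma$ and $F(\sigma)$. Moreover,

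$$\operatorname{in}_{w+\varepsilon\nu}I=\operatorname{in}'_\nu(\operatorname{in}_wI)\quad\text{for all small }\varepsilon>0.\tag{2}$$

To obtain this, apply [20, Chapters 1–2] or [18, §§2.4–2.6] to the homogenization of $I\cap\mathbb C[z,u]$, and then dehomogenize and invert $z$.

For rational $w$, the zero set of $\operatorname{in}_wI$ is the special fiber of a flat one-parameter degeneration with irreducible total space [10, §15.8]. By Krull's principal ideal theorem, it is empty or of pure dimension $d$.

Let $\Lambda_\sigma$ be the linear space parallel to $\sigma$, and put
$$A_\sigma=\mathbb C[z^a:a\in\mathbb Z^n\cap\Lambda_\sigma^\perp][u].$$
By (2), $I_\sigma$ is homogeneous for every $\nu\in\Lambda_\sigma$, so it is generated by $I_\sigma\cap A_\sigma$. Thus $\operatorname{Spec}A/I_\sigma$ is the product of a torus of dimension $\dim\sigma$ with

$$X_\sigma=\operatorname{Spec}A_\sigma/(I_\sigma\cap A_\sigma).$$

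The scheme $X_\sigma$ is empty or of pure dimension $d-\dim\sigma$. The coordinate rings of its irreducible components are graded by the weight $a\cdot w+|b|$, for $w\in\sigma$.

**Lemma 3.3.** *Let $F=F(\sigma)$. The formulas*
$$D_Fz_j=u_jz_j,\qquad m_jD_Fu_j=-f_j^F$$
*induce a derivation on every irreducible component of $X_\sigma$.*

*Proof.* Take $w$ in the relative interior of $\sigma$. The derivation $D_F$ raises weights by exactly one, and every term of $D-D_F$ raises them by less. So for $f\in I$, the element $D_F\operatorname{in}_wf$ is either zero or equal to $\operatorname{in}_w(Df)$. Hence $D_F$ preserves $I_\sigma$. It preserves $A_\sigma$, because $z_j/z_l\in A_\sigma$ for $(j,l)\in F$. Now use (A1). ∎

## 4. Steady-state behavior

In this section we show that Assumption 3.2 forces a resonance of the masses. We attach nonnegative weights to certain cells, prove that they satisfy a balance law, and then integrate.

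### 4.1. Weights of the free cells

Call $\sigma$ *free* if $F(\sigma)=\emptyset$. For a component $Y$ of $X_\sigma$, let $\rho(Y)$ be the transcendence degree of the subfield $\mathbb C(u)\subseteq\mathbb C(Y)$ generated by the $u_j$.

The cell whose relative interior contains $0$ is free. Its scheme is nonempty, because $\operatorname{in}_0f=1$ implies $f=1$. We may therefore define

$$p=\max\{\rho(Y):\ Y\text{ a component of }X_\sigma,\ \sigma\text{ free}\},\qquad q=d-p .$$

Since $\rho(Y)\le d-\dim\sigma$, a cell that has a component with $\rho(Y)=p$ has dimension at most $q$.

Let $\tau$ be any cell, $Y$ a component of $X_\tau$, and $P$ a discrete valuation of $\mathbb C(Y)$. Define the *direction* $\nu_P\in\mathbb Z^n/(\mathbb Z^n\cap\Lambda_\tau)$ by

$$\operatorname{ord}_Pz^a=-a\cdot\nu_P\qquad(a\in\mathbb Z^n\cap\Lambda_\tau^\perp).$$

Its entries on $S$ vanish, since each $z_s$ is constant on $Y$. Call $P$ *inward* if

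$$\nu_P\neq0,\qquad \operatorname{ord}_Pu_j\ge0\ \text{ for all }j,\qquad \operatorname{ord}_P(z_j/z_l)>0\ \text{ for all }(j,l)\in F(\tau).$$

In that case, let $\bar u\in\kappa_P^n$ be the residue of $u$, and let $\rho(P)$ be the transcendence degree of $\mathbb C(\bar u)$.

**Lemma 4.1.** *If $P$ is inward, then $\nu_P$ points from $\tau$ into the relative interior of a free cell $\sigma$ that has $\tau$ as a proper face. Some component $Y'$ of $X_\sigma$ satisfies $\rho(Y')\ge\rho(P)$.*

*Proof.* Take $w$ in the relative interior of $\tau$ and a lift $\nu$ of $\nu_P$. For small $\varepsilon>0$, the point $w+\varepsilon\nu$ vanishes on $S$ and satisfies all arc inequalities strictly. Since $\nu\notin\Lambda_\tau$, the first claim follows.

Let $h\in\mathbb C[u]$ vanish on $X_\sigma$. Some power $h^c$ lies in $I_\sigma=\operatorname{in}'_\nu I_\tau$. So $I_\tau\cap A_\tau$ contains an element $h^c+h'$ in which every term $z^au^b$ of $h'$ has $a\cdot\nu<0$. On $Y$ we have $h^c=-h'$ and $\operatorname{ord}_Ph'>0$. Hence $h(\bar u)=0$. The image of $X_\sigma$ under $u$ therefore has dimension at least $\rho(P)$. ∎

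A component $Y$ of $X_\sigma$ is *leading* if $\sigma$ is free, $\dim\sigma=q$ and $\rho(Y)=p$. Then $\dim Y=p$, so $\mathbb C(Y)$ is finite over $\mathbb C(u)$.

**Lemma 4.2.** *Leading components exist. On a leading component of $X_\sigma$, the vector $u$ takes values in $\Lambda_\sigma\otimes\mathbb C$. Moreover, $q\ge1$.*

*Proof.* Among the free cells that have a component $Y$ with $\rho(Y)=p$, choose $\sigma$ of largest dimension. Suppose that $\dim\sigma<q$. Then $\dim Y>p$, so some $z^a\in A_\sigma$ is transcendental over $\mathbb C(u)$. Choose a discrete valuation of $\mathbb C(Y)$ that is trivial on $\mathbb C(u)$ and nonzero on $z^a$. It is inward and has $\rho(P)=p$. By Lemma 4.1, this contradicts the choice of $\sigma$. Hence $Y$ is leading.

On any leading component, $D_\emptyset$ kills $\mathbb C(u)$. By (A1) it kills $\mathbb C(Y)$. Hence $0=D_\emptyset z^a=(a\cdot u)z^a$ for every integer $a\in\Lambda_\sigma^\perp$, which proves the second claim. If $q=0$, this gives $u=0$, so $p=0$ and $d=0$, contrary to Assumption 3.2. ∎

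For a free cell $\sigma$ of dimension $q$, define

$$\mu(\sigma)=\sum_{Y\text{ leading}}\operatorname{mult}(Y)\,[\mathbb C(Y):\mathbb C(u)]\,\deg\mathbb C[u|_Y].$$

Here $\operatorname{mult}(Y)$ is the multiplicity of $Y$ in $X_\sigma$, and the $u_j$ have degree one. These numbers are nonnegative, and at least one is positive.

### 4.2. Momentum balance

Fix a cell $\tau$ of dimension $q-1$, free or not. In this subsection, $\sigma$ runs over the free cells of dimension $q$ that contain $\tau$. Let $\nu_{\sigma/\tau}$ be the generator of $(\mathbb Z^n\cap\Lambda_\sigma)/(\mathbb Z^n\cap\Lambda_\tau)$ that points into $\sigma$. Each component $Y$ of $X_\tau$ has dimension $p+1$. Let $\mathcal P(Y)$ be the set of its inward valuations with $\rho(P)=p$.

**Lemma 4.3.** *The sets $\mathcal P(Y)$ are finite. For each $P\in\mathcal P(Y)$, the ring $\mathbb C[\bar u]$ is graded, and $\bar u\in\Lambda_\sigma\otimes\kappa_P$ for some $\sigma$. Furthermore,*

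$$\sum_\sigma\mu(\sigma)\nu_{\sigma/\tau}=\sum_Y\operatorname{mult}(Y)\sum_{P\in\mathcal P(Y)}[\kappa_P:\mathbb C(\bar u)]\,\deg\mathbb C[\bar u]\;\nu_P.\tag{3}$$

*Proof.* Fix $\sigma$, and choose $\zeta=z^a\in A_\tau$ with $a\cdot\nu_{\sigma/\tau}=-1$. Then $A_\tau=A_\sigma[\zeta^{\pm1}]$, and taking initial forms in the direction $\nu_{\sigma/\tau}$ selects the lowest power of $\zeta$. By (2), $X_\sigma$ is the divisor $\{\zeta=0\}$ in the scheme-theoretic closure of $X_\tau$ in $\operatorname{Spec}A_\sigma[\zeta]$.

Apply (A3) to this closure, and keep the terms for which $Y_P$ is leading. Each such $P$ lies in $\mathcal P(Y)$ and has $\nu_P=\operatorname{ord}_P(\zeta)\nu_{\sigma/\tau}$. Also $\mathbb C[\bar u]=\mathbb C[u|_{Y_P}]$, which is graded, and Lemma 4.2 gives $\bar u\in\Lambda_\sigma\otimes\kappa_P$. Since field degrees multiply, these valuations contribute exactly $\mu(\sigma)\nu_{\sigma/\tau}$ to the right side of (3).

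Conversely, let $P\in\mathcal P(Y)$. By Lemma 4.1, $\nu_P$ points into a free cell $\sigma\supsetneq\tau$ that has a component with $\rho=p$. This cell has dimension $q$. The valuation is nonnegative on $A_\sigma[\zeta]$ and positive on $\zeta$. Its center on the normalized closure of $Y$ is a proper subvariety of dimension at least $\rho(P)=p$, and so is a prime divisor. Thus $P$ is one of the valuations already counted. ∎

Let $\Pi_\tau$ be the projection onto $\Lambda_\tau$ that is orthogonal for $\langle\cdot,\cdot\rangle_M$, and put

$$\gamma_\tau=M(\mathbf 1-\Pi_\tau\mathbf 1)\in\Lambda_\tau^\perp .$$

On the boundary of $Q$, the vector (3) need not vanish. The next lemma shows that its pairing with $\gamma_\tau$ does.

**Lemma 4.4** (Momentum balance). $\ \sum_\sigma\mu(\sigma)\,\gamma_\tau\cdot\nu_{\sigma/\tau}=0$.

*Proof.* Fix $Y$ with $\mathcal P(Y)\neq\emptyset$. We show that $\gamma_\tau$ annihilates the inner sum in (3). Put $F=F(\tau)$ and $K=\mathbb C(Y)$. Let $R\subseteq\mathbb C[Y]$ be the graded subalgebra generated by

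$$J_\xi=\langle\xi,u\rangle_M\quad(\xi\in\Lambda_\tau),\qquad H_F=\tfrac12\langle u,u\rangle_M+\Phi_F .$$

These elements have degrees one and two. They are killed by $D_F$; for $J_\xi$, this uses $\xi_j=\xi_l$ on every arc of $F$. Let $K_0=\operatorname{Frac}R$.

*Step 1: $\dim R\le p$.* If $D_F\ne0$ on $K$, its kernel has transcendence degree at most $p$ by (A1). If $D_F=0$ on $K$, then all $f_j^F$ vanish on $Y$, and nondegeneracy gives $F=\emptyset$. In that case $\tau$ is free and $R\subseteq\mathbb C[u|_Y]$, so $\dim R\le\rho(Y)\le p$.

*Step 2: the coefficients in (3).* Let $P\in\mathcal P(Y)$. The residue of $\Phi_F$ is zero, so taking residues gives a graded homomorphism $R\to\mathbb C[\bar u]$. By Lemma 4.3 we can write $\bar u=u'+\beta\,\mathbf n$, where $u'\in\Lambda_\tau\otimes\kappa_P$ and $\mathbf n$ is an $M$-unit normal to $\Lambda_\tau$ in $\Lambda_\sigma$. The entries of $u'$ are linear combinations of the residues of the $J_\xi$, and
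$$\beta^2=2\bar H_F-\langle u',u'\rangle_M .$$
So $\mathbb C[\bar u]$ is finite over the image of $R$, and this image has dimension $p$. Since $R$ is a domain, Step 1 shows that $\dim R=p$ and that the homomorphism is injective.

Thus $K$ is a function field in one variable over $K_0$, and $P$ is a place of $K/K_0$. By (A2),

$$[\kappa_P:\mathbb C(\bar u)]\deg\mathbb C[\bar u]=[\kappa_P:K_0]\deg R .$$

By (A4), the sum of $[\kappa_P:K_0]\nu_P$ over all places of $K/K_0$ is zero. It therefore suffices to show that every place with $\gamma_\tau\cdot\nu_P\neq0$ lies in $\mathcal P(Y)$. In fact it is enough to show that such a place is inward. For then $R$ embeds in $\mathbb C[\bar u]\subseteq\kappa_P$, which forces $\rho(P)=p$.

*Step 3: places with $\gamma_\tau\cdot\nu_P\ne0$ are inward.* Suppose first that $D_F=0$ on $K$. By Steps 1 and 2, $F=\emptyset$ and $u$ is algebraic over $K_0$. So $u$ has no poles, and $P$ is inward.

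Suppose now that $D_F\neq0$. Embed $K$ in its completion $\kappa_P((\pi))$, where $\pi\in K$ is a uniformizer. Then $D_F=g\,d/d\pi$ with $g\neq0$. For integer $a\in\Lambda_\tau^\perp$,

$$a\cdot u=\frac{D_Fz^a}{z^a}=\frac g\pi\bigl(-a\cdot\nu_P+O(\pi)\bigr).\tag{4}$$

By linearity, the two outer expressions agree for all real $a\in\Lambda_\tau^\perp$. Taking $a=\gamma_\tau$ shows that $\gamma_\tau\cdot u\ne0$.

Next, $\gamma_\tau\cdot u=\sum_jm_ju_j-J_{\Pi_\tau\mathbf 1}$ is killed by $D_F$, because $\sum_jf_j^F=0$. The kernel of $D_F$ has transcendence degree $p$ and is therefore algebraic over $K_0$. Hence $\gamma_\tau\cdot u$ has order zero, and (4) gives $\operatorname{ord}_Pg=1$.

By (4) again, $a\cdot u$ has no pole at $P$ for any $a\in\Lambda_\tau^\perp$. Neither do the $J_\xi$, which lie in $K_0$. Since $M$ is positive definite, these linear forms span all linear forms in $u$. So $\operatorname{ord}_Pu_j\ge0$, and therefore

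$$\operatorname{ord}_Pf_j^F=\operatorname{ord}_P(D_Fu_j)>0\quad\text{for all }j.\tag{5}$$

If $F=\emptyset$, we are done. Otherwise, lift $\nu_P$ to $\nu$, let $h=\max_F(\nu_j-\nu_l)$, and let $F'\subseteq F$ be the set where this maximum is attained. The set $F'$ is extremal, as one sees from $w+\varepsilon\nu$ with $w$ in the relative interior of $\tau$.

The lattice $\mathbb Z^n\cap\Lambda_\tau^\perp$ is a direct summand of $\mathbb Z^n$. So there is $y\in(\kappa_P^*)^n$ such that each $z^a\in A_\tau$ has leading coefficient $y^a$. The coefficient of $\pi^{-h}$ in $f_j^F$ is then $f_j^{F'}(y)$. If $h\ge0$, it vanishes for all $j$ by (5). By the Nullstellensatz, $\Phi_{F'}$ would then have a critical point in $(\mathbb C^*)^n$, contrary to nondegeneracy. Hence $h<0$, and $P$ is inward. ∎

### 4.3. Absence of hidden motions

**Proposition 4.5.** *Under Assumption 3.2, the masses have a resonance on $V\setminus S$.*

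*Proof.* We measure lengths and volumes with $\langle\cdot,\cdot\rangle_M$. Let $c(\sigma)$ be the covolume of $\mathbb Z^n\cap\Lambda_\sigma$, with $c=1$ for a point. If $\tau$ is a facet of $\sigma$ with inward unit normal $\mathbf n$, then $c(\sigma)\mathbf n=c(\tau)(\nu-\Pi_\tau\nu)$ for any lift $\nu$ of $\nu_{\sigma/\tau}$. Hence
$$c(\sigma)\langle\mathbf 1,\mathbf n\rangle_M=c(\tau)\,\gamma_\tau\cdot\nu_{\sigma/\tau}.$$

On a free cell $\sigma$ of dimension $q$, the vector field $w\mapsto(m\cdot w)\Pi_\sigma\mathbf 1$ has divergence $|\Pi_\sigma\mathbf 1|_M^2$. Apply the divergence theorem on the compact cell $\sigma$, multiply by $\mu(\sigma)c(\sigma)$, and sum. This gives

$$\sum_\sigma\mu(\sigma)c(\sigma)\operatorname{vol}(\sigma)\,|\Pi_\sigma\mathbf 1|_M^2=-\sum_\tau c(\tau)\Bigl(\int_\tau m\cdot w\Bigr)\sum_{\sigma\supset\tau}\mu(\sigma)\,\gamma_\tau\cdot\nu_{\sigma/\tau}.$$

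The right side vanishes by Lemma 4.4. So a cell with $\mu(\sigma)>0$ has $\Pi_\sigma\mathbf 1=0$, which means that $m\in\Lambda_\sigma^\perp$. The space $\Lambda_\sigma$ is rational, has dimension $q\ge1$, and is supported on $V\setminus S$. Any nonzero integer vector in it is a resonance. ∎

**Theorem 4.6.** *For every connected graph there is an integer $N=N(\mathcal G)$ with the following property. Let $S\subseteq V$ be nonempty, let $k$ be nondegenerate, and let $m$ have no resonance of height at most $N$ on $V\setminus S$. Then the following hold for all $r\ge0$, $v$ and $\omega$.*

1. *If a solution of (1) has $\dot\theta_s=\omega$ for all $s\in S$ on some time interval, then it is synchronous.*
2. *There are finitely many synchronous solutions of frequency $\omega$, up to a common rotation and multiples of $2\pi$.*

*Proof.* By a shift we may assume $\omega=0$. Suppose that a solution as in (1.) is not synchronous. Its Zariski closure satisfies Assumption 3.2, so $m$ has a resonance on $V\setminus S$. It remains to bound the height.

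Let $B$ be the set of all $m$ for which such a solution exists for some nondegenerate $k$ and some $r,v$. In the coordinates $\cos\theta_j,\sin\theta_j,\dot\theta_j$, the successive time derivatives of the $\dot\theta_s$ are polynomials in the state and in $1/m_j,k,r,v$. By Hilbert's basis theorem, finitely many of them define their common zero set. Nondegeneracy is also a semialgebraic condition. Hence $B$ is semialgebraic, and is a finite union of connected analytic manifolds [3, Chapter 2].

Each of these manifolds is covered by countably many resonance hyperplanes. By Baire's theorem and analytic continuation, it lies in a single one. Let $N$ be the largest height obtained in this way, over all $S$.

For (2.), the equilibria do not depend on $m$, so we may take the masses linearly independent over $\mathbb Q$. Fix a node $s$. Every irreducible component of the complex equilibrium variety with $z_s=1$ has a $D$-invariant ideal. By Proposition 4.5, it is a point. ∎

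## 5. Arithmetic conditions for parameter-independent stability

**Theorem 5.1.** *Let $\mathcal G$ be connected and let $V_d$ be any nonempty set of nodes. Suppose that $k$ is nondegenerate and that $m$ has no resonance of height at most $N(\mathcal G)$ on $V_u$. Then the following hold for all positive damping constants on $V_d$.*

1. *For every input $v$, a solution of (1) synchronizes if and only if its phase differences are bounded for $t\geq0$.*
2. *If $v=0$, or more generally if $v$ is a multiple of $r$, every solution synchronizes.*

*If $\mathcal G$ has no even cycle, in particular if it is a tree, this holds for all positive edge weights.*

*Proof.* Pass to the shifted model. By Lemma 3.1, the limit set is a connected union of hidden trajectories. By Theorem 4.6 with $S=V_d$, these trajectories are equilibria, and the equilibria are isolated. So the limit set is a single equilibrium. In (2.), convergence of the phase differences modulo $2\pi$ implies convergence of their continuous lifts. The converse in (1.) is immediate, and the last claim is Lemma 2.4. ∎

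**Remark.** Along a hidden trajectory, the masses of the damped nodes do not enter the equations. So the same proof applies when these masses are zero, as for the load buses of the Bergen–Hill model [2].

The next corollary needs no damping at all.

**Corollary 5.2** (One sensor). *Let $k$ be nondegenerate, let $s\in V$, and let $m$ have no resonance of height at most $N(\mathcal G)$ on $V\setminus\{s\}$. If a solution has bounded frequencies and $\dot\theta_s$ converges, then the solution synchronizes.*

*Proof.* Take phases modulo $2\pi$ and modulo rotation. The limit set is compact, connected and invariant, and $\dot\theta_s$ is constant on it. Apply Theorem 4.6 with $S=\{s\}$. ∎

In the following three examples, $v=0$.

**Example** (The linear test is not necessary). Take the path $1,2,3$ with $V_d=\{2\}$, $k_{12}=m_1$ and $k_{23}=m_3$. For all masses, the linearized network has the hidden motion $(m_3,0,-m_1)\cos t$. Yet if $m_1/m_3$ is irrational, every solution of (1) synchronizes.

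**Example** (Resonances matter). Take the path with nodes $-a,\dots,b$, where $a,b\geq1$, and let $V_d=\{0\}$. Suppose that $\sum_jjm_j=0$. Give each edge the weight $\sum|l|m_l$, summed over the nodes $l$ that it separates from $0$. Then $\theta_j=j\varphi(t)$ is a hidden solution whenever $\ddot\varphi=-\sin\varphi$. If the masses satisfy no other relation, every resonance has height at least $\max(a,b)$. So $N(\mathcal G)$ cannot be bounded independently of the graph.

**Example** (Degenerate weights matter). On the 4-cycle with unit weights and $V_d=\{1\}$, the motion $\theta=(0,t,\pi,t+\pi)$ is a hidden solution for all masses.

### 5.1. Energy wells

We now allow arbitrary weights, and restrict attention to the regions used in transient stability analysis. We work in the shifted model, with $V_d\ne\emptyset$.

A *well* is a compact, relatively open subset $\mathcal W$ of a sublevel set $\{H\le c\}\subset\mathcal X$ that contains exactly one equilibrium $x^*=(\theta^*,0)$. A well is forward invariant. A minimizer of $H$ on $\mathcal W$ is a local minimizer in $\mathcal X$, and hence an equilibrium. So $H>H(x^*)$ on $\mathcal W\setminus\{x^*\}$. Every equilibrium with $|\theta_j^*-\theta_l^*|<\pi/2$ on all edges lies in the interior of a well.

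Let $L(\theta)$ be the Laplacian with edge weights $k_{jl}\cos(\theta_j-\theta_l)$.

**Theorem 5.3.** *Every trajectory that starts in a well converges to $x^*$ in each of the following cases.*

1. *No eigenvector of $M^{-1}L(\theta^*)$ vanishes on $V_d$, and $m$ and $v$ have no common resonance on $V_u$.*
2. *The masses have no resonance on $V_u$, and for no real $\lambda$ does $m-\lambda v$ have two linearly independent resonances on $V_u$.*

*Proof.* By Lemma 3.1, it suffices to exclude nonconstant hidden trajectories in $\mathcal W$. Suppose that there is one. Normalize $\theta_s=0$ at a damped node $s$, and choose such a trajectory whose Zariski closure $Z$ has the least dimension.

Let $Z_{\mathbb R}\subset\mathcal X$ be the set of states that map into $Z$. In the coordinates $\cos\theta_j,\sin\theta_j,\dot\theta_j$, the variety $Z$ is defined over $\mathbb R$. So near a smooth real point, $Z_{\mathbb R}$ is a manifold whose tangent space spans that of $Z$.

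Put $G=m\cdot\theta$. Along the chosen trajectory, $\ddot G=0$ and $G$ is bounded, so $\dot G=0$. Hence $\dot G$ and $\dot H$ vanish on $Z$. The closed algebraic one-forms $dG$ and $dH$ are therefore invariant under the flow on the smooth part of $Z$.

By minimality, the trajectory of every point of $Z_{\mathbb R}\cap\mathcal W$ other than $x^*$ is Zariski dense in $Z$. The singular locus of $Z$ is invariant, and so is the zero locus of an invariant form. We conclude:

$(*)$ Every point $x\ne x^*$ of $Z_{\mathbb R}\cap\mathcal W$ is a smooth point of $Z$. If a constant linear combination of $dG$ and $dH$ vanishes on $T_xZ$, then it vanishes on all of $Z$.

Let $\Lambda$ be the real span of the vectors $(\operatorname{ord}_Pz_j)_j$, where $P$ runs over the prime divisors of a normal projective model of $Z$. This space is rational and supported on $V_u$. For integer $a\in\Lambda^\perp$, the function $z^a$ has no poles and is constant. Hence $d\theta$ takes values in $\Lambda\otimes\mathbb C$ on $Z$, and in particular $\Lambda\neq0$. The exact form $dH_0$ has no residues. Taking residues along the divisors therefore shows that, for constants $\alpha,\lambda$,

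$$\alpha\,dG+\lambda\,dH=0\text{ on }Z\quad\Longrightarrow\quad\alpha m-\lambda v\in\Lambda^\perp.\tag{6}$$

Maximize $G$ over the points of $Z_{\mathbb R}\cap\mathcal W$ that have the energy of the chosen trajectory. A maximizer $x$ exists and differs from $x^*$. If $dH\ne0$ on $T_xZ$, Lagrange's rule gives $dG+\lambda\,dH=0$ there for a real $\lambda$. Otherwise $dH=0$ on $Z$ by $(*)$, so $x$ is a local maximizer of $G$ on $Z_{\mathbb R}$, and the same relation holds with $\lambda=0$. By $(*)$ and (6),

$$dG+\lambda\,dH=0\text{ on }Z,\qquad m-\lambda v\in\Lambda^\perp.\tag{7}$$

In case (2.), it follows that $\Lambda$ is a line. It is spanned by a nonzero value of $\dot\theta$, and $m\cdot\dot\theta=0$. So $m$ has a resonance on $V_u$, a contradiction.

In case (1.), we first show that $x^*\notin Z_{\mathbb R}$. Otherwise, the Zariski tangent space of $Z$ at $x^*$ would be nonzero and invariant under the linearized system. Its vectors vanish in the coordinates of $V_d$. An eigenvector in this space would thus give an eigenvector of $M^{-1}L(\theta^*)$ that vanishes on $V_d$.

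So a minimizer of $H$ on $Z_{\mathbb R}\cap\mathcal W$ differs from $x^*$. It is a local minimizer on $Z_{\mathbb R}$, and $(*)$ gives $dH=0$ on $Z$. Then $v\in\Lambda^\perp$ by (6), and $m\in\Lambda^\perp$ by (7). This gives a common resonance, a contradiction. ∎

The eigenvector condition in case (1.) is the linear test of [12, 16]. We show that it holds at almost every operating point, however symmetric the network is.

**Lemma 5.4.** *Fix any $m$, $k$ and $s\in V$. For almost every $\theta$, no eigenvector of $M^{-1}L(\theta)$ vanishes at $s$.*

*Proof.* By the Hautus lemma, the exceptional $\theta$ are the zeros of an observability determinant. This is an entire function of $\theta$, so it suffices to find one complex $\theta$ at which it is nonzero. We take $\theta=ix$ with $x$ real, which gives the edge weights $k_{jl}\cosh(x_j-x_l)$.

Let $V_\ell$ be the set of nodes at distance $\ell$ from $s$. For $j\in V_\ell$, put $x_j=a_\ell+y_j$, where $a_\ell-a_{\ell-1}=(n-\ell)\log T$. Choose $y$ layer by layer so that the positive numbers
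$$b_l=\frac1{2m_l}\sum_{j\in V_{\ell-1},\,j\sim l}k_{jl}e^{y_l-y_j},\qquad l\in V_\ell,$$
are distinct within each layer.

Suppose that, along a sequence $T\to\infty$, there are unit vectors $\varphi$ with $L\varphi=\lambda M\varphi$ and $\varphi_s=0$. Pass to a limit $\psi$, and let $V_\ell$ be the first layer on which $\psi\neq0$. Then $\ell\ge1$.

Divide the equations at the nodes of $V_\ell$ by $T^{n-\ell}$. This shows that $\lambda/T^{n-\ell}\to b_l$ whenever $l\in V_\ell$ and $\psi_l\ne0$. So there is exactly one such $l$. Now sum the equations over all earlier layers and divide by $T^{n-\ell}$. The limit is $m_lb_l\psi_l=0$, a contradiction. ∎

**Corollary 5.5.** *Let $\mathcal G$ be connected, with at least one damped node. Every well lies in the region of attraction of its equilibrium*

1. *for all $m,k,r$ and almost every $v$;*
2. *for all $k,r,v$ and almost every $m$.*

*Proof.* The shifted input is the image of each of its equilibria under the smooth map $-\nabla_\theta\Phi:\mathbb R^n/\mathbb R\mathbf 1\to\mathbf 1^\perp$. This map sends the exceptional set of Lemma 5.4 to a null set. The shift is a linear surjection onto $\mathbf 1^\perp$, and almost every $v$ has no resonance on $V_u$. So (1.) follows from the first case of Theorem 5.3. For fixed $v$, the masses excluded in the second case lie in countably many proper subspaces. This gives (2.). ∎

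For the mechanical networks of [16], a hardening spring law gives global stability for all parameters other than the masses.

**Proposition 5.6.** *Replace $\sin$ by $\sinh$ in (1). If $V_d\neq\emptyset$ and $m$ has no resonance on $V_u$, then the shifted model is globally asymptotically stable for all positive weights, all positive damping constants on $V_d$, and all inputs.*

*Proof.* Now $H_0=\frac12\langle\dot\theta,\dot\theta\rangle_M+\sum_Ek_{jl}\cosh(\theta_j-\theta_l)$. Both $H_0$ and $H$ are proper and strictly convex on $\mathcal X$. So the unique equilibrium is stable, and all nonempty sublevel sets of $H$ are wells.

Repeat the proof of Theorem 5.3 up to (7) with $z_j=e^{\theta_j}$, choosing $Z$ minimal among all nonconstant hidden trajectories. Then $(*)$ holds on all of $Z_{\mathbb R}$. Since $m$ has no resonance, $\lambda\ne0$. Since $d\theta$ takes values in $\Lambda\otimes\mathbb C$, relation (7) gives $dH_0=0$ on $Z$. So $Z_{\mathbb R}$ is compact, and $G$ attains its maximum or its minimum on it at a point other than $x^*$. By $(*)$ and (6), $m\in\Lambda^\perp$, a contradiction. ∎

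### 5.2. Control from one node

Let $r=v=0$, take phases modulo $2\pi$, and add a control $\eta(t)$ to the equation of a single node $s$.

**Corollary 5.7.** *For every connected graph, every node $s$ and almost all $(m,k)$, any state can be steered to any other in finite time. The control can be chosen with $|\eta|\le\varepsilon$, for any prescribed $\varepsilon>0$.*

*Proof.* We first show that, for almost every $k$, all equilibria have $\ker L=\mathbb R\mathbf 1$. For $E_0\subseteq E$, consider the manifold in $\mathbb R^n/\mathbb R\mathbf 1$ on which $\sin(\theta_j-\theta_l)$ vanishes exactly for the edges of $E_0$. The cosines of the remaining edges define an immersion of this manifold. By Sard's theorem, the restriction of $\Phi$ to it is a Morse function for almost all values of their weights.

At each of the countably many critical points of this restriction, the determinant of $L$ modulo $\mathbf 1$ is a polynomial in the weights on $E_0$. This polynomial is nonzero, as one sees by setting $k_{jl}=T\cos(\theta_j-\theta_l)$ on $E_0$ and letting $T\to\infty$. This proves the claim.

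Fix such a $k$, also nondegenerate, and one of its finitely many equilibria modulo rotation. Suppose that $L\varphi=\lambda M\varphi$, with $\varphi_s=0$ and with support $U\neq\emptyset$. Since $\ker L=\mathbb R\mathbf 1$, we have $\lambda\ne0$, and the nonzero off-diagonal entries of $L$ form a connected graph. So some row outside $U$ imposes a nontrivial linear condition on $\varphi|_U$. The masses $m_l=(L\varphi)_l/(\lambda\varphi_l)$, $l\in U$, then depend on at most $|U|-1$ parameters. Hence, for almost every $m$, the linearization at every equilibrium is controllable.

It follows that the Lie algebra generated by the drift and the control field has full rank near every equilibrium. By Theorem 5.1, the feedback $\eta=-\dot\theta_s$ brings every state into that region. For analytic systems this rank is constant along controlled trajectories, by the Hermann–Nagano theorem [15, Chapter 2]. So it is full everywhere.

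Finally, the drift preserves volume and has compact energy sublevel sets, so its recurrent points are dense. A control-affine system on a connected manifold with such a drift and full Lie rank is controllable with controls in any neighborhood of zero [15, Chapter 4]. ∎

## 6. Conclusion

For swing networks with nondegenerate weights, every motion hidden from the dampers requires one of finitely many integer relations among the undamped masses. When these relations fail, the number, location and strength of the dampers do not affect the convergence theorem, provided that there is at least one. Inside energy wells, a generic input has the same effect for arbitrary masses and weights.

We have not obtained an explicit value of $N(\mathcal G)$ or a rate of convergence. Our results also leave open networks with equal masses and zero input, and networks with lossy lines.
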